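# A Short Proof of Geometric Hardness for Mean Payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loho, Maat and Skomra proved that some cycle patterns can only be realized by exponentially large integer weights. They deduced that every linear decision tree algorithm for mean payoff games has an exponential representability measure.

We give a short, self-contained proof of both results. It rests on one identity between five cycles, which forces a cycle weight to double from each priority to the next. A single family of graphs covers the general bound and all three of its special cases. For simple graphs with bounded feedback arc set number, it also raises the bound from $2^{\Omega(n)}$ to $2^{\Omega(n^2)}$.

## 1 Introduction

The signs of the cycles of a weighted digraph form its *cycle pattern*. They determine who wins a mean payoff game on the graph, so one may try to shrink the weights while keeping these signs. Loho, Maat and Skomra [6] showed the limits of this idea. Their main theorem [6, Section 5.3] gives arenas with $m$ edges on which the tests of any correct linear decision tree cut out a cell whose integer points all have norm $2^{\Omega(m)}$.

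Its combinatorial core is the existence of cycle patterns that need integer weights of size $2^{\Omega(m)}$ [6, Section 2.5]. That result comes with three special cases, where $n$ is the number of vertices:

- $2^{\Omega(m)}$ for patterns that come from parity games;
- $2^{\Omega(n^2)}$ for simple graphs;
- $2^{\Omega(n)}$ for simple graphs with bounded feedback arc set number.

The proof in [6] begins with a Fibonacci recursion for differences of parallel edges in a multigraph. Simple graphs need a second construction, with shared subdivision vertices, and a second induction. A third construction bounds the feedback arc set number. The step to decision trees then analyzes strategies of both players along a shortest path forest.

We prove all of these statements (Theorems 2 and 4) with one construction. The Fibonacci recursions are replaced by the identity (1), which gives $t_{p+1}\ge 2t_p$ for the absolute weights $t_p$ of a sequence of cycles. The step to decision trees uses only one player.

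### 1.1 Related work

The closest work is [6], and we know of no other proof of these theorems. From it we keep the idea of placing parity priorities around a ring, and the plan of showing that a decision tree must contain the hyperplane of every cycle. We use none of its results. Its realizability criterion and its complexity results are separate, and we do not treat them.

Summing cyclically shifted inequalities to force doubling is a device used by Bernstein, Bodwin and Wein [1] for reweightings that preserve shortest paths. For that problem on acyclic graphs, Wang and Wein [8] and Lin [5] give lower bounds of $2^{\Omega(n)}$ and $2^{\Omega(n^2)}$ on integer weights, by more involved constructions. Exponential lower bounds on the weights of threshold functions go back to Myhill and Kautz [7]; see also Håstad [3].

Encoding priorities by powers of alternating sign is the usual reduction from parity games to mean payoff games [4]. The principle that a linear decision tree must test the hyperplanes bounding the set it recognizes is classical; compare [2, 9]. We prove the case that we need.

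### 1.2 Outline of the paper

Section 2 constructs the graphs and bounds the realizations of their cycle patterns. Section 3 transfers the bound to linear decision trees. Section 4 collects remarks that the proofs do not depend on.

## 2 Cycle patterns

### 2.1 Basics

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ edges. It is *simple* if it has no loops or parallel edges. Its *feedback arc set number* is the least number of edges whose removal makes it acyclic.

A *cycle* always means a simple directed cycle, viewed as a set of edges. We write $\chi(C)\in\{0,1\}^E$ for its characteristic vector, and $w(C)=\chi(C)^\top w$ for its weight under $w\in\mathbb R^E$.

A *cycle pattern* $\psi$ assigns a sign in $\{-,0,+\}$ to every cycle. A vector $w$ is a *realization* of $\psi$ if $w(C)$ has sign $\psi(C)$ for all $C$. The pattern is *parity-realizable* if the edges can be given integer *priorities* so that $\psi(C)=+$ when the largest priority on $C$ is even, and $\psi(C)=-$ when it is odd.

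### 2.2 Lower bounds by doubling

Fix $k\ge 9$ and put $N=k^2$. The graph $G_k$ has ten layers of vertices, with the following sizes:

$$
\begin{array}{c|cccccccccc}
\text{layer}&L_0&L_1&L_2&L_3&L_4&L_5&L_6&L_7&L_8&L_9\\ \hline
\text{size}&1&k&k&1&k&k&1&k&k&1
\end{array}
$$

There is an edge from every vertex of $L_i$ to every vertex of $L_{i+1}$, with indices modulo $10$. So $G_k$ is simple and strongly connected, with

$$n=6k+4,\qquad m=3k^2+6k+1 .$$

A cycle passes through the layers in order and visits the vertex of $L_0$ only once. Hence it has exactly ten edges. One of them is the unique edge from $L_9$ to $L_0$, so the feedback arc set number is $1$.

Call the edge sets $L_1\times L_2$, $L_4\times L_5$ and $L_7\times L_8$ the three *blocks*. In each block, give the $N$ edges the priorities $1,\dots,N$ in any order. All other edges get priority $0$. Choosing a cycle amounts to choosing one edge from each block. We write $C(p,q,r)$ for the cycle whose edges in the three blocks have priorities $p,q,r$, in this order. The priorities define the pattern

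$$
\psi\bigl(C(p,q,r)\bigr)=
\begin{cases}
+&\text{if }\max\{p,q,r\}\text{ is even},\\
-&\text{if }\max\{p,q,r\}\text{ is odd}.
\end{cases}
$$

Let $z\in\mathbb Z^E$ equal $(-3)^p$ on each block edge of priority $p$, and $0$ outside the blocks. Since $3^p>2\cdot3^{p-1}$, the largest priority on a cycle decides the sign of its weight. Thus $z$ realizes $\psi$.

The next lemma shows that exponential growth cannot be avoided, even if the $+$-cycles are allowed to have weight zero.

**Lemma 1.** *Let $w\in\mathbb Z^E$, and suppose that $w(C)\ge0$ holds exactly for the cycles $C$ with $\psi(C)=+$. Then $\|w\|_\infty>2^{m/4}$.*

*Proof.* For all $p,q\in\{1,\dots,N\}$ we have

$$
w\bigl(C(q,p,p)\bigr)+w\bigl(C(p,q,p)\bigr)+w\bigl(C(p,p,q)\bigr)
=w\bigl(C(q,q,q)\bigr)+2\,w\bigl(C(p,p,p)\bigr). \tag{1}
$$

Indeed, on each of the stretches $L_0\to L_3$, $L_3\to L_6$ and $L_6\to L_9$, both sides count the path through priority $q$ once and the path through priority $p$ twice. Both sides count the edge from $L_9$ to $L_0$ three times.

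Put $t_p=(-1)^p\,w(C(p,p,p))$. For $p<N$, take $q=p+1$ and multiply (1) by $(-1)^{p+1}$. The three cycles on the left have largest priority $p+1$, so the left side becomes nonnegative. This gives

$$t_{p+1}\ge 2t_p .$$

The weight of $C(1,1,1)$ is a negative integer, so $t_1\ge1$ and $t_N\ge 2^{N-1}$. Since $C(N,N,N)$ has ten edges,

$$\|w\|_\infty\ge 2^{N-1}/10>2^{k^2-5}\ge 2^{m/4}.$$

The last inequality is equivalent to $k^2-6k\ge21$, which holds for $k\ge9$. ∎

**Theorem 2.** *For every $k\ge9$, the simple graph $G_k$, which has feedback arc set number $1$, carries a cycle pattern that is both realizable and parity-realizable, and whose integer realizations all satisfy*

$$\|w\|_\infty>2^{m/4}\ge 2^{n^2/48}.$$

*Proof.* Take the pattern $\psi$. Lemma 1 applies to each of its integer realizations, and $n^2/12=3k^2+4k+\tfrac43\le m$. ∎

This contains the general lower bound of [6, Section 2.5] and its three special cases.

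## 3 Geometric hardness

### 3.1 Games and LDT algorithms

An *arena* is a digraph in which every vertex has an outgoing edge and belongs to one of two players, Max and Min. In the *mean payoff game* with weights $x\in\mathbb R^E$, a token moves along the edges forever, and the owner of the current vertex chooses each move. The *winning region* consists of the starting vertices from which Max can force the upper limit of the average edge weight to be nonnegative.

If the arena is strongly connected and Max owns every vertex, then

$$
\text{the winning region is }V\text{ if }x(C)\ge0\text{ for some cycle }C,\text{ and is empty otherwise.} \tag{2}
$$

In the first case, Max walks to $C$ and repeats it. In the second, every finite walk splits into cycles and a path with fewer than $n$ edges. The upper limit is then at most the largest mean weight of a cycle, which is negative.

We use the model of [6, Sections 5.2 and 5.3]. A *linear decision tree* (LDT) for an arena is a finite binary tree $\mathcal T$. Its inner nodes carry *tests* $a^\top x\ge0$ with $a\in\mathbb Z^E$, and its leaves carry subsets of $V$. The tree *solves* the arena if the tests lead every weight vector to a leaf that carries its winning region. An *LDT algorithm* provides such a tree $\mathcal T_G$ for every arena $G$.

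The hyperplanes of all tests in $\mathcal T$ divide $\mathbb R^E$ into cells, which form the *node subdivision*. A *core preserving reduction* is a map $f\colon\mathbb Z^E\to\mathbb Z^E$ that keeps each vector in its cell and does not increase its $\infty$-norm. The *representability measure* is

$$
\mathrm{RM}(\mathcal T)=\max_{x\in\mathbb Z^E}\ \min\bigl\{\|f(x)\|_\infty : f\text{ is a core preserving reduction}\bigr\}.
$$

We only use that $x$ and $f(x)$ give the same answer to every test in $\mathcal T$. This is true whether the cells are taken to be relatively open, or half-open as cut out by the tests and their negations.

### 3.2 Every cycle is tested

Near a suitable weight vector, the winner depends on the sign of a single cycle. The tree must therefore test that sign.

**Lemma 3.** *Let $\mathcal T$ solve a strongly connected arena in which Max owns every vertex. For every cycle $C$, some test of $\mathcal T$ is a positive multiple of the inequality $x(C)\ge0$.*

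*Proof.* Let $H=\{x\in\mathbb R^E: x(C)=0\}$ and

$$\Omega=\{x\in H: x(D)<0\text{ for all cycles }D\ne C\}.$$

The set $\Omega$ is open in $H$. It is nonempty, because it contains the vector that is $0$ on $C$ and $-1$ elsewhere. So finitely many proper subspaces of $H$ cannot cover it. Choose $x\in\Omega$ such that every test vector $a$ with $a^\top x=0$ vanishes on all of $H$, and hence is a multiple of $\chi(C)$.

Let $y=x-\varepsilon(1,\dots,1)$. Take $\varepsilon>0$ so small that $x$ and $y$ give the same answer to every test with $a^\top x\ne0$. By (2), the winning region is $V$ for $x$ and empty for $y$. So some test distinguishes $x$ from $y$.

For this test we have $a^\top x=0$, and therefore $a=\lambda\chi(C)$ for some $\lambda$. As $x$ passes the test, $y$ fails it. Thus $0>a^\top y=-\lambda\varepsilon|C|$, and $\lambda>0$. ∎

We can now prove the main theorem of [6], with the explicit constant $c=1/4$.

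**Theorem 4.** *There are a constant $c>0$ and a sequence of arenas $G_k$ with strictly increasing numbers of edges $m_k$ such that every LDT algorithm satisfies*

$$\mathrm{RM}(\mathcal T_{G_k})>2^{c\,m_k}\quad\text{for all }k.$$

*Proof.* Take the graphs $G_k$, $k\ge9$, and give every vertex to Max. Let $z$ be the realization of $\psi$ from Section 2.2, and let $w=f(z)$ for any core preserving reduction $f$. The vectors $w$ and $z$ give the same answer to every test. By Lemma 3, every cycle $C$ therefore satisfies

$$w(C)\ge0\iff z(C)\ge0\iff\psi(C)=+.$$

Lemma 1 gives $\|f(z)\|_\infty>2^{m_k/4}$. ∎

## 4 Discussion and further remarks

**Two players.** Theorem 4 holds however the vertices of $G_k$ are divided between the players. To see this, we adapt the weights used in [6, Section 5.3]. Given a cycle $C$, mark one outgoing edge at every vertex, so that all edges of $C$ are marked. Every cycle passes through $L_0$, so $C$ is the only cycle whose edges are all marked. Let $x^0$ be $0$ on the marked edges, $-1$ on the other edges leaving vertices of Max, and $+1$ on the other edges leaving vertices of Min.

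If Max uses only marked edges, every remaining cycle other than $C$ has $x^0$-weight at least $1$. If Min does so, every remaining cycle other than $C$ has $x^0$-weight at most $-1$. Hence, on the ball $\|x-x^0\|_\infty<1/10$, the winning region is $V$ if $x(C)\ge0$ and is empty otherwise. The proof of Lemma 3 now applies, with $\Omega$ the intersection of this ball with $H$, and with $\varepsilon$ small enough that $y$ stays in the ball.

**Complete graphs.** The corollary on complete graphs in [6, Section 5.3] also follows. The complete digraph on $n\ge58$ vertices contains $G_k$ for $k=\lfloor(n-4)/6\rfloor$. Extend $z$ by zeros. In any fan that refines the arrangement of cycle hyperplanes, take the relatively open cone containing $z$. Each integer point of this cone restricts to a realization of $\psi$, so it has norm $2^{\Omega(n^2)}$.

**Running time.** The authors of [6] point out that a large representability measure does not imply a large running time. The arenas of Theorem 4 make this concrete. By (2), they are solved by finding a heaviest path from $L_0$ to $L_9$ in an acyclic graph and testing the cycle that it closes. Dynamic programming does this with $O(m)$ linear tests, although the representability measure exceeds $2^{m/4}$.

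**The leaf subdivision.** The tests supplied by Lemma 3 may lie on different branches of the tree. Our argument therefore does not settle the question in [6] about the analogous measure for the subdivision by leaves.
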